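\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\zero}[1]{{\mathcal Z}(\widehat{#1})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}{Example}[section]

\title[Cancelling fractal factors of spectral measures]{Cancelling fractal factors from products and convolutions of spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C05, 28A80, 05C17}
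\keywords{Spectral measures, product spectral set problem, infinite convolutions, Bernoulli convolutions, perfect graphs}

\begin{document}

\begin{abstract}
Let $\mu$ be an infinite convolution of uniform measures on finite subsets of $\R^n$, each of which is an arithmetic progression or has at most four points. We prove that if $\mu\times\nu$ or $\mu*\nu$ is a spectral measure, then so is $\nu$. No separation or integrality is assumed. The theorem covers all Bernoulli convolutions, all Cantor--Moran measures with consecutive digits, and all self-affine measures and tiles with at most four digits. For Bernoulli convolutions of any ratio, and for two wider families on the line, we show that $\mu$ must be spectral as well. This settles the product problem when one factor belongs to these families. The spectrum of $\nu$ is cut out of the given spectrum by a random window.
\end{abstract}

\maketitle
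\tableofcontents

\section{Introduction}

\subsection{Spectral sets and spectral measures.}
In this paper a \emph{measure} is a Borel probability measure of compact support on a Euclidean space. A measure $\mu$ on $\R^d$ is \emph{spectral} if, for some countable $\Lambda\subset\R^d$, the functions $e_\lambda(x)=e^{2\pi i\lambda\cdot x}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$. We then call $\Lambda$ a \emph{spectrum}. A bounded set of positive measure is spectral if its normalized Lebesgue measure is. Fuglede \cite{Fug} conjectured that these sets are exactly the translational tiles. This holds for convex bodies \cite{LM} and fails in general, already in the plane \cite{Zhang}.

Write $\delta_D$ for the uniform probability measure on a finite set $D$. The standard examples of singular spectral measures are infinite convolutions
\begin{equation}\label{conv}
\mu=\delta_{D_1}*\delta_{D_2}*\cdots,\qquad D_k\subset\R^n,\qquad \sum_k\max_{d\in D_k}|d|<\infty .
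\end{equation}
We allow the convolution to be finite. The first singular continuous example, due to Jorgensen and Pedersen \cite{JP}, is the Cantor measure $\mu_{1/4}$, with $D_k=\{0,2\cdot4^{-k}\}$. The choice $D_k=M^{-k}D$, with $M$ an expanding matrix, gives the self-affine measures with equal weights; see \cite{DHauL} for their spectral theory. The choice $D_k=\rho^k\{0,1,\dots,N-1\}$ gives the \emph{$N$-Bernoulli convolution} $\mu_{\rho,N}$. For $0<\rho<1$ and $N\ge2$, it is spectral if and only if $1/\rho$ is an integer divisible by $N$. This was proved by Dai \cite{Dai} for $N=2$ and by Dai, He and Lau \cite{DHL} in general.

\subsection{The product problem.}
The product of two spectra is a spectrum of the product measure. The converse question is the following.

\begin{problem}\label{problem}
Suppose that $\mu\times\nu$ is spectral. Must $\mu$ and $\nu$ be spectral?
\end{problem}

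For sets, Greenfeld and Lev gave a positive answer when one factor is an interval \cite{GL16} or a convex polygon \cite{GL20}, and Kolountzakis \cite{Kol} did so for a union of two intervals. A convex factor of a spectral product is itself spectral \cite{KLM}. Somlai \cite{Som} showed that the answer is negative in general. So the real question is which measures $\mu$ can be \emph{cancelled}, in the sense that $\nu$ is spectral whenever $\mu\times\nu$ is.

Kolountzakis, Lai, Lai and Li \cite{KLLL} were able to let $\nu$ be singular. They proved that $\mu$ can be cancelled if the zeros of $\ft\mu$, together with the origin, form a group. From this they deduced the case of $A+[0,1]$, where $A$ tiles a block of consecutive integers. Zhou \cite{Zhou} described the spectra of such products and studied convolutions under a subgroup assumption.

The group hypothesis does not reach the fractal measures. On the line it forces a factor of a spectral product to be absolutely continuous or a point mass. It fails for $\mu_{1/4}$, whose transform vanishes at $1$ but not at $2$. One can remove the digits of \eqref{conv} one at a time, but the spectra so obtained may have an empty intersection (Example~\ref{ex-limit}). We do not know of an earlier cancellation theorem for any Cantor measure.

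\subsection{Main results.}
Call a finite nonempty subset of $\R^n$ \emph{basic} if it is an arithmetic progression or has at most four points.

\begin{theorem}\label{main}
Let $\mu$ be given by \eqref{conv}, with every $D_k$ basic.
\begin{enumerate}
\item If $\nu$ is a measure on $\R^m$ and $\mu\times\nu$ is spectral, then $\nu$ is spectral.
\item If $\nu$ is a measure on $\R^n$ and $\mu*\nu$ has a spectrum $\Lambda$, then some subset of $\Lambda$ is a spectrum of $\nu$.
\end{enumerate}
\end{theorem}

The digits are arbitrary real vectors. We do not assume that $\mu$ is spectral, or that the sum $D_1+D_2+\cdots$ is direct. Two consequences are immediate. For the first, apply part (1) to each factor.

\begin{corollary}\label{both}
Problem~\ref{problem} has a positive answer when both factors are of the kind in Theorem~\ref{main}. In particular it has a positive answer for any two equal-weight self-affine measures with at most four digits each.
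\end{corollary}

\begin{corollary}\label{hereditary}
If a measure of the kind in Theorem~\ref{main} is spectral, then so is the convolution of any finite or infinite subfamily of the $\delta_{D_k}$.
\end{corollary}

Part (1) also gives new cases of the problem for sets, such as the twin dragon and any union of at most four non-overlapping translates of a cube (Section~\ref{sec-examples}). On the line we can show that $\mu$ must be spectral too, with no restriction on $\nu$.

\begin{theorem}\label{line}
Let $\mu$ be given by \eqref{conv} on $\R$, with $D_k=a_k\{0,1,\dots,N_k-1\}$, $a_k>0$ and $N_k\ge2$. Assume that either
\begin{enumerate}
\item[(a)] all the $N_k$ are equal, or
\item[(b)] all the ratios $a_k/a_{k+1}$ are integers.
\end{enumerate}
Then, for every measure $\nu$, the product $\mu\times\nu$ is spectral if and only if both $\mu$ and $\nu$ are. If $\nu$ is a measure on $\R$ and $\mu*\nu$ is spectral, then $\mu$ and $\nu$ are spectral.
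\end{theorem}

Case (b) contains the interval and the sets $A+[0,1]$ of \cite{KLLL}. Case (a), with the theorem of \cite{DHL} quoted above, gives the following.

\begin{corollary}\label{bernoulli}
Let $0<\rho<1$ and $N\ge2$. Then $\mu_{\rho,N}\times\nu$ is spectral if and only if $1/\rho\in N\Z$ and $\nu$ is spectral. If $1/\rho\notin N\Z$, then $\mu_{\rho,N}$ is not a convolution factor of any spectral measure on $\R$.
\end{corollary}

These results come from a general criterion. A set $W\subset\R^n$ is a \emph{window} for $\mu$ if $\ft\mu(x-y)\ne0$ for all $x,y\in W$. We say that $\mu$ \emph{has random windows} if, for every countable $S\subset\R^n$, there is a random subset $W$ of $S$ which is almost surely a window and satisfies
\begin{equation}\label{born}
\Prob(x\in W)=|\ft\mu(x)|^2\qquad(x\in S).
\end{equation}
The \emph{orthogonality graph} of $\mu$ has vertex set $\R^n$, and joins $x$ to $y$ when $\ft\mu(x-y)=0$. We call an infinite graph perfect if all its finite induced subgraphs are perfect.

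\begin{theorem}\label{general}
Let $\mu$ be a measure on $\R^n$ and $\nu$ a measure on $\R^m$.
\begin{enumerate}
\item If $\mu$ has random windows and $\mu\times\nu$ is spectral, then $\nu$ is spectral.
\item If the orthogonality graph of $\mu$ is perfect, then $\mu$ has random windows, and $\mu\times\nu$ is spectral if and only if both factors are.
\end{enumerate}
\end{theorem}

Under the group hypothesis of \cite{KLLL}, the orthogonality graph is a disjoint union of cliques, so it is perfect. The advantage of \eqref{born} is that it survives infinite convolution: one intersects independent windows, and the probabilities multiply just as the Fourier transforms do.

The idea of cutting a spectrum of the product with a fixed window is due to Kolountzakis \cite{Kol} and to Greenfeld and Lev \cite{GL20}. Decompositions of a spectrum along a single convolution factor appear in \cite{DC,ALZ,Zhou}. In the language of quantum mechanics, \eqref{born} is a noncontextual hidden variable model. The relation of such models to perfect graphs is known in that setting \cite{CSW}, and Rosenfeld's theorem on independent sets in strong products \cite{Ros} is a combinatorial relative of Theorem~\ref{general}.

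Two questions are left open. We do not know whether $\mu$ itself must be spectral in the full generality of Theorem~\ref{main}. We also do not know whether that theorem holds for five digits. Four is the exact limit of our method, since a set of five points need not have random windows (Example~\ref{ex-five}).

\subsection{Notation and organization.}
We write $\ft\mu(\xi)=\int e^{-2\pi i\xi\cdot x}\,d\mu(x)$, and $\zero\mu$ for its zero set. Points of $\R^{n+m}$ are written $\lambda=(\lambda_1,\lambda_2)$. A set of frequencies is \emph{orthogonal} for $\mu$ if $\ft\mu$ vanishes on the differences of its distinct points. A random subset of a countable set $S$ is a Borel probability measure on $\{0,1\}^S$. We use the criterion of Jorgensen and Pedersen in the following form.

\begin{theorem}[\cite{JP}]\label{JP}
Let $\Lambda\subset\R^d$ be orthogonal for $\mu$, and put $Q(\xi)=\sum_{\lambda\in\Lambda}|\ft\mu(\lambda-\xi)|^2$. Then $Q\le1$. If $\Lambda$ is a spectrum then $Q\equiv1$, and if $Q=1$ on $\Q^d$ then $\Lambda$ is a spectrum.
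\end{theorem}

Rational points suffice because $Q(\xi)$ is the squared norm of the projection of $e_\xi$ onto the closed span of the $e_\lambda$, and the $e_\xi$ with $\xi\in\Q^d$ span a dense subspace of $L^2(\mu)$.

Section~\ref{sec-product} proves the first parts of Theorems~\ref{main} and~\ref{general}. Section~\ref{sec-conv} reduces convolutions to products. Section~\ref{sec-line} proves Theorem~\ref{general}(2) and Theorem~\ref{line}. Section~\ref{sec-examples} contains examples.

\section{The proof of Theorem~\ref{main}(1)}\label{sec-product}

\subsection{Setup of the proof.}
The first proposition is a precise form of Theorem~\ref{general}(1).

\begin{proposition}\label{cut}
Let $\Lambda$ be a spectrum of $\mu\times\nu$ and let $S=\{\lambda_1:\lambda\in\Lambda\}$. Let $W\subset S$ be a random window for $\mu$ satisfying \eqref{born}. Then, almost surely,
\[
\Sigma_W=\{\lambda_2:\lambda\in\Lambda,\ \lambda_1\in W\}
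\]
is a spectrum of $\nu$.
\end{proposition}

\begin{proof}
Let $\lambda\ne\lambda'$ be points of $\Lambda$ whose first coordinates lie in a window $W$. We have
\[
\ft\mu(\lambda_1-\lambda_1')\,\ft\nu(\lambda_2-\lambda_2')=0 .
\]
The first factor is not zero, also when $\lambda_1=\lambda_1'$. Hence $\ft\nu(\lambda_2-\lambda_2')=0$. So $\Sigma_W$ is orthogonal for $\nu$, and each of its points comes from exactly one $\lambda$ with $\lambda_1\in W$. By Theorem~\ref{JP},
\[
Q_W(\xi):=\sum_{\lambda\in\Lambda,\ \lambda_1\in W}|\ft\nu(\lambda_2-\xi)|^2\le1\qquad(\xi\in\R^m).
\]
Now take expectations. By \eqref{born}, and Theorem~\ref{JP} for $\mu\times\nu$ at the point $(0,\xi)$,
\[
\E\,Q_W(\xi)=\sum_{\lambda\in\Lambda}|\ft\mu(\lambda_1)|^2\,|\ft\nu(\lambda_2-\xi)|^2=1 .
\]
Thus $Q_W(\xi)=1$ almost surely, for each fixed $\xi$. Almost surely this holds for all $\xi\in\Q^m$ at once, and then $\Sigma_W$ is a spectrum.
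\end{proof}

\begin{lemma}\label{closure}
\begin{enumerate}
\item If $\mu$ has random windows, so does its image under any affine map.
\item Let $\mu_1,\mu_2,\dots$ be measures on $\R^n$ with random windows. Suppose that $\mu_k$ is supported in the ball of radius $r_k$ about the origin, where $\sum_k r_k<\infty$. Then $\mu=\mu_1*\mu_2*\cdots$ has random windows.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\mu'$ is the image of $\mu$ under $x\mapsto Ax+b$, then $|\ft{\mu'}(x)|=|\ft\mu(A^Tx)|$. Given $S$, take a random window $W\subset A^TS$ for $\mu$, and use $\{x\in S:A^Tx\in W\}$.

(2) Take independent random windows $W_k\subset S$ for the $\mu_k$, and put $W=\bigcap_kW_k$. Then
\[
\Prob(x\in W)=\prod_k|\ft{\mu_k}(x)|^2=|\ft\mu(x)|^2 .
\]
Since $|1-\ft{\mu_k}(\xi)|\le2\pi r_k|\xi|$, the product $\prod_k\ft{\mu_k}(\xi)$ vanishes only if one of its factors does. That is,
\begin{equation}\label{zeros}
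\zero\mu=\bigcup_k\zero{\mu_k}.
\end{equation}
Hence $W$ is almost surely a window for $\mu$.
\end{proof}

\subsection{Completion of the proof.}
It remains to construct random windows for basic sets. Progressions and triangles are handled together.

\begin{lemma}\label{groups}
Let $\Gamma'\subset\Gamma$ be subgroups of $\R^n$. Suppose that $\zero\mu=\Gamma\setminus\Gamma'$ and that $|\ft\mu|$ is constant on every coset of $\Gamma'$. Then $\mu$ has random windows.
\end{lemma}

\begin{proof}
Fix a coset of $\Gamma$ that meets $S$. Let $x_1,x_2,\dots$ represent the cosets of $\Gamma'$ inside it that meet $S$. These points are orthogonal for $\mu$, so $\sum_j|\ft\mu(x_j)|^2\le1$. Select at most one of the cosets $x_j+\Gamma'$, taking the $j$th with probability $|\ft\mu(x_j)|^2$. Do this independently for every coset of $\Gamma$ that meets $S$, and let $W$ consist of the points of $S$ in the selected cosets. Then \eqref{born} holds. The difference of two points of $W$ lies in $\Gamma'$ or outside $\Gamma$, so $W$ is a window.
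\end{proof}

The zero set of a tetrahedron is not of this form, and a different construction is needed.

\begin{lemma}\label{four}
Let $T=\{(0,0,0),(0,1,1),(1,0,1),(1,1,0)\}$. Then $\delta_T$ has random windows.
\end{lemma}

\begin{proof}
For $x\in\R^3$ put $z_j=e^{-2\pi ix_j}$, $c_j=\cos\pi x_j$ and $s_j=\sin\pi x_j$. The set $T$ consists of the points of $\{0,1\}^3$ with even sum. Therefore
\[
\ft{\delta_T}(x)=\frac18\Big(\prod_{j=1}^3(1+z_j)+\prod_{j=1}^3(1-z_j)\Big)
=e^{-\pi i(x_1+x_2+x_3)}\,(c_1c_2c_3-i\,s_1s_2s_3),
\]
and so
\begin{equation}\label{tetra}
|\ft{\delta_T}(x)|^2=c_1^2c_2^2c_3^2+s_1^2s_2^2s_3^2 .
\end{equation}
In particular, $\ft{\delta_T}(x)=0$ if and only if one coordinate of $x$ lies in $\frac12+\Z$ and another lies in $\Z$.

Let $R\subset\R$ be a countable union of cosets of $\frac12\Z$ containing all coordinates of the points of $S$. There is a random function $\varepsilon:R\to\{1,-1\}$ with
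\[
\varepsilon(t+\tfrac12)=-\varepsilon(t),\qquad \Prob(\varepsilon(t)=1)=\cos^2\pi t\qquad(t\in R).
\]
Indeed, choose its value at one point of each coset of $\frac12\Z$ and extend it by the first rule. The second rule persists because $\cos^2\pi(t+\frac12)=1-\cos^2\pi t$. Take three independent copies of $\varepsilon$ and set
\[
W=\{x\in S:\varepsilon_1(x_1)=\varepsilon_2(x_2)=\varepsilon_3(x_3)\}.
\]
By independence, $\Prob(x\in W)$ is the right-hand side of \eqref{tetra}.

Suppose that $x,y\in W$ and $\ft{\delta_T}(x-y)=0$. Then $x_j-y_j\in\frac12+\Z$ and $x_l-y_l\in\Z$ for some $j,l$. The first relation says that the common sign at $x$ is opposite to the common sign at $y$. The second says that they are equal. This contradiction shows that $W$ is a window.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
Lemma~\ref{groups} applies to the uniform measure on $\{0,1,\dots,N-1\}$, with $\Gamma=\frac1N\Z$ and $\Gamma'=\Z$. It also applies to $\{(0,0),(1,0),(0,1)\}$, with $\Gamma'=\Z^2$ and $\Gamma=\Z^2+\Z(\frac13,\frac23)$, because three unimodular numbers add up to zero exactly when they form an equilateral triangle.

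The last set and the set $T$ are affinely independent. So the uniform measure on any basic set is an affine image of one of these measures or of $\delta_T$. By Lemmas~\ref{closure} and~\ref{four}, $\mu$ has random windows. Proposition~\ref{cut} completes the proof.
\end{proof}

\section{The proof of Theorem~\ref{main}(2)}\label{sec-conv}

We show that a convolution of this kind can be spectral only if it is a product in disguise. The digit sets in this section need not be basic. The first step of the next proof is the uniformity principle of Dutkay and Lai \cite{DL}.

\begin{lemma}\label{overlap}
Let $D\subset\R^n$ be finite and let $\tau$ be a measure on $\R^n$. If $\delta_D*\tau$ is spectral, then the translates $\tau_d=\tau(\,\cdot-d)$, $d\in D$, are mutually singular.
\end{lemma}

\begin{proof}
Let $N=|D|\ge2$ and $\sigma=\delta_D*\tau=\frac1N\sum_d\tau_d$, and let $\Lambda$ be a spectrum of $\sigma$. Choose Borel densities $g_d=d\tau_d/d\sigma\ge0$ with $\sum_dg_d=N$ everywhere. For a Borel set $E$, Parseval's identity for the function $1_{E+d}\,g_d$ reads
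\[
\int_E g_d(y+d)\,d\tau(y)=\int_{E+d}g_d^2\,d\sigma=\sum_{\lambda\in\Lambda}\Big|\int_E\overline{e_\lambda}\,d\tau\Big|^2 .
\]
The right-hand side does not depend on $d$. Also $g_d>0$ almost everywhere for $\tau_d$. Hence there are a Borel set $E_0$ with $\tau(E_0)=1$ and a function $g$ such that
\begin{equation}\label{uniform}
g_d(y+d)=g(y)>0\qquad(y\in E_0,\ d\in D).
\end{equation}
It is enough to prove that $g=N$ almost everywhere for $\tau$. For then $\tau_d$ is carried by $\{g_d=N\}$, and these sets are disjoint.

Suppose that $B=\{y\in E_0:g(y)<N\}$ has $\tau(B)>0$. Choose a linear functional $\ell$, a point $d_0\in D$ and $h>0$ such that $\ell(d)\ge\ell(d_0)+h$ for all other $d\in D$. Let $t$ be the essential infimum of $\ell$ on $B$. It is finite, since $\tau$ has compact support.

For $y\in B$ we have $g_{d_0}(y+d_0)<N$, so $g_d(y+d_0)>0$ for some $d\ne d_0$. Thus there are $d\ne d_0$ and a Borel set $B'\subset B\cap\{\ell<t+h\}$ with $\tau(B')>0$ and $g_d>0$ on $B'+d_0$. Since $\sigma(B'+d_0)\ge\tau(B')/N>0$, it follows that $\tau_d(B'+d_0)>0$. In other words, the set $B''=(B'+d_0-d)\cap E_0$ has $\tau(B'')>0$.

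Let $y''=y+d_0-d\in B''$, with $y\in B'$. By \eqref{uniform},
\[
g(y'')=g_d(y+d_0)\le N-g_{d_0}(y+d_0)<N .
\]
So $B''\subset B$. But $\ell<t$ on $B''$, which contradicts the definition of $t$.
\end{proof}

\begin{proposition}\label{direct}
Let $\mu$ be given by \eqref{conv} and let $\Lambda$ be a spectrum of $\mu*\nu$. Let $X_1,X_2,\dots$ and $Y$ be independent random variables with laws $\delta_{D_1},\delta_{D_2},\dots$ and $\nu$, and put $V=Y+\sum_kX_k$. Then the functions $e_\lambda(V)$, $\lambda\in\Lambda$, form an orthonormal basis of the space of all square integrable functions of $(Y,X_1,X_2,\dots)$. In particular, $\{(\lambda,\lambda):\lambda\in\Lambda\}$ is a spectrum of $\mu\times\nu$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{overlap} with $D=D_k$ and with $\tau$ the law of $V-X_k$. It gives disjoint Borel sets $E_d$, $d\in D_k$, such that almost surely $V\in E_d$ when $X_k=d$. So every $X_k$ is almost surely a Borel function of $V$, and hence so is $Y=V-\sum_kX_k$.

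The space in the statement is therefore the space of square integrable functions of $V$. The law of $V$ is $\mu*\nu$, which gives the first assertion. For the second, put $X=\sum_kX_k$. The pair $(X,Y)$ has law $\mu\times\nu$, and $e_\lambda(V)=e_\lambda(X)e_\lambda(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
By Proposition~\ref{direct}, $\{(\lambda,\lambda):\lambda\in\Lambda\}$ is a spectrum of $\mu\times\nu$. We saw in Section~\ref{sec-product} that $\mu$ has a random window $W\subset\Lambda$. By Proposition~\ref{cut}, the set $W$ itself is almost surely a spectrum of $\nu$.
\end{proof}

\section{The proof of Theorem~\ref{line}}\label{sec-line}

\subsection{Perfect graphs.}
A finite graph is perfect if in every induced subgraph the chromatic number equals the size of the largest clique. We need two classical facts.

\begin{theorem}[\cite{Lov,Ful,Chv}]\label{FLC}
Let $G$ be a finite perfect graph. Then the complement of $G$ is perfect. If $w\ge0$ is a function on the vertices whose sum over every clique is at most $1$, then $w$ is a convex combination of indicator functions of independent sets, the empty set included.
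\end{theorem}

Now let $G$ be a perfect graph on a countable set $S$, and let $w$ satisfy the same condition. Apply the theorem to an increasing sequence of finite sets exhausting $S$, and take a weak limit of the resulting probability measures on $\{0,1\}^S$. We obtain a random independent set that contains each $x$ with probability $w(x)$, since each requirement involves only one or two coordinates. Passing to the complement, if the sum of $w$ over every independent set is at most $1$, then there is a random clique with these probabilities.

\begin{proposition}\label{clique}
Let $\Lambda$ be a spectrum of $\mu\times\nu$, and let $G$ be a perfect graph on $S=\{\lambda_1:\lambda\in\Lambda\}$. Suppose that
\begin{enumerate}
\item $\ft\mu(x-y)=0$ whenever $x$ and $y$ are adjacent;
\item $\lambda_1$ and $\lambda_1'$ are adjacent whenever $\lambda\ne\lambda'$ are in $\Lambda$ and $\ft\nu(\lambda_2-\lambda_2')\ne0$.
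\end{enumerate}
Then some subset of $S$ is a spectrum of $\mu$.
\end{proposition}

\begin{proof}
For $x\in S$ put $w(x)=\sum_{\lambda\in\Lambda,\,\lambda_1=x}|\ft\nu(\lambda_2)|^2$. Let $I$ be an independent set. By (2), the second coordinates of the points $\lambda$ with $\lambda_1\in I$ are distinct and orthogonal for $\nu$. Hence $\sum_{x\in I}w(x)\le1$.

Let $C$ be a random clique with $\Prob(x\in C)=w(x)$. By (1), $C$ is orthogonal for $\mu$, so $\sum_{x\in C}|\ft\mu(x-\xi)|^2\le1$. The expectation of this sum is
\[
\sum_{\lambda\in\Lambda}|\ft\mu(\lambda_1-\xi)|^2\,|\ft\nu(\lambda_2)|^2=1 .
\]
Almost surely the sum equals $1$ for all rational $\xi$, and then $C$ is a spectrum of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(2)]
The cliques of the orthogonality graph are the orthogonal sets, and its independent sets are the windows. The sum of $|\ft\mu|^2$ over a clique is at most $1$, so $\mu$ has random windows. If $\mu\times\nu$ is spectral, then $\nu$ is spectral by Proposition~\ref{cut}. Proposition~\ref{clique}, with $G$ the orthogonality graph restricted to $S$, shows that $\mu$ is spectral. The converse holds for all measures.
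\end{proof}

\subsection{Two digits at a time.}
Let $\mu$ be as in Theorem~\ref{line}, and let $\Lambda\subset\R\times\R^m$ be a spectrum of $\mu\times\nu$. By \eqref{zeros}, $\zero\mu$ is the union of the sets
\[
Z_k=\{\xi\in\R:N_ka_k\xi\in\Z,\ a_k\xi\notin\Z\}.
\]
We do not assume that the orthogonality graph of $\mu$ is perfect. Instead we show that $\Lambda$ uses only a perfect subgraph of it.

Fix two indices $j\ne k$ and a point $\alpha\in\Lambda$. Let $\eta=\mu'\times\nu$, where $\mu'$ is the convolution of all $\delta_{D_l}$ with $l\ne j,k$. For $u,v\in\R/\Z$ define
\[
w(u,v)=\sum|\ft\eta(\lambda-\alpha)|^2,
\]
where the sum is over all $\lambda\in\Lambda$ with
\[
a_j(\lambda_1-\alpha_1)\equiv u,\qquad a_k(\lambda_1-\alpha_1)\equiv v\pmod1 .
\]
The term $\lambda=\alpha$ shows that $w(0,0)\ge1$. Put $H_j=\frac1{N_j}\Z/\Z$. A \emph{$j$-transversal} is a subset of $\R/\Z$ that meets each coset of $H_j$ exactly once. For a set $E$ of pairs $(u,v)$, we write $w(E)$ for the sum of $w$ over $E$.

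\begin{lemma}\label{pair}
We have $w(U\times U')=1$ for every $j$-transversal $U$ and every $k$-transversal $U'$. Moreover,
\begin{equation}\label{corner}
w(u,0)+w(0,v)\ge1\qquad\text{for all } u\in H_j\setminus\{0\},\ v\in H_k\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
If two distinct points $\lambda,\lambda'$ are counted in $w(U\times U')$, then $\lambda_1-\lambda_1'\notin Z_j\cup Z_k$. So $\ft\eta(\lambda-\lambda')=0$. By Theorem~\ref{JP}, $w(U\times U')\le1$.

Next we compute the total mass of $w$. Regard $\mu\times\nu$ as the convolution of the measures $\delta_{D_l\times\{0\}}$ with a copy of $\nu$ on $\{0\}\times\R^m$, and use Proposition~\ref{direct}. In its notation, $V'=V-X_j-X_k$ has law $\eta$. The function
\[
F=1_{\{X_j=X_k=0\}}\,e_\alpha(V')
\]
has squared norm $1/(N_jN_k)$, and its inner product with $e_\lambda(V)$ is $\ft\eta(\lambda-\alpha)/(N_jN_k)$. Parseval's identity shows that the total mass of $w$ is $N_jN_k$.

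The $N_jN_k$ translates of $U\times U'$ by elements of $H_j\times H_k$ partition $(\R/\Z)^2$. Each is a product of transversals, so each has mass at most $1$. Hence all of them have mass exactly $1$.

For \eqref{corner}, take transversals $U_0$ and $U_0'$ containing $0$. Let $U_1$ be $U_0$ with $0$ replaced by $u$, and let $U_1'$ be $U_0'$ with $0$ replaced by $v$. Then
\[
0=\sum_{r,s\in\{0,1\}}(-1)^{r+s}\,w(U_r\times U_s')=w(0,0)-w(u,0)-w(0,v)+w(u,v).
\]
Since $w(0,0)\ge1$ and $w(u,v)\ge0$, this proves \eqref{corner}.
\end{proof}

Write $j\prec k$ if $a_j/a_k$ is rational and its numerator, in lowest terms, is divisible by $N_k$.

\begin{lemma}\label{order}
The relation $\prec$ is a strict linear order on the indices. If $j\prec k$ and $N_ka_k\xi\in\Z$, then $\xi\notin Z_j$. In particular, the sets $Z_k$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $j\ne k$, and apply \eqref{corner} with $u=1/N_j$ and $v=1/N_k$. If $w(0,v)>0$, there is a real $\xi$ with $a_j\xi=r$ and $a_k\xi=s+1/N_k$, where $r,s\in\Z$. Then
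\[
\frac{a_j}{a_k}=\frac{rN_k}{1+sN_k},
\]
so $j\prec k$. Likewise, $w(u,0)>0$ gives $k\prec j$. Thus any two indices are comparable.

In case (a), fix a prime $p$ dividing the common value $N$ of the $N_k$. If $j\prec k$, then $a_j/a_k$ has positive $p$-adic valuation. By comparability the converse holds too, so $\prec$ is a linear order. Also, the denominator of $a_j/a_k$ is prime to $N$ when $j\prec k$.

In case (b), $a_k/a_j$ has numerator $1$ when $j<k$. So $\prec$ is the usual order, and $a_j/a_k$ has denominator $1$ when $j\prec k$.

In both cases, $j\prec k$ implies that $a_j/a_k=P/Q$ with $N_k\mid P$ and $\gcd(Q,N_j)=1$. If $N_ka_k\xi\in\Z$, then $Qa_j\xi=Pa_k\xi\in\Z$. If also $N_ja_j\xi\in\Z$, it follows that $a_j\xi\in\Z$. Hence $\xi\notin Z_j$.
\end{proof}

\begin{lemma}\label{edges}
Let $\alpha\ne\beta$ be points of $\Lambda$ with $\ft\nu(\beta_2-\alpha_2)\ne0$, and put $\xi=\beta_1-\alpha_1$. Then there is an index $k$ such that $\xi\in Z_k$ and $a_j\xi\in\Z$ for all $j\prec k$.
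\end{lemma}

\begin{proof}
By orthogonality $\ft\mu(\xi)=0$, so $\xi\in Z_k$ for exactly one $k$. Let $j\prec k$, and define $\eta$ and $w$ using $j$, $k$ and $\alpha$. Let $u_1,v_1\in\R/\Z$ be the classes of $a_j\xi$ and $a_k\xi$. Then $v_1\in H_k\setminus\{0\}$. Since $\xi$ lies in no $Z_l$ with $l\ne k$, we have $\ft\eta(\beta-\alpha)\ne0$. Therefore $w(u_1,v_1)>0$.

Take any $u\in H_j\setminus\{0\}$. A point $\lambda$ counted in $w(u,0)$ would satisfy $a_k(\lambda_1-\alpha_1)\in\Z$ and $\lambda_1-\alpha_1\in Z_j$, which Lemma~\ref{order} forbids. So $w(u,0)=0$, and \eqref{corner} gives $w(0,v_1)\ge1$.

Suppose that $u_1\ne0$. As $\xi\notin Z_j$, we have $u_1\notin H_j$. Hence some $j$-transversal $U$ contains both $0$ and $u_1$. If $U'$ is a $k$-transversal containing $v_1$, then
\[
w(U\times U')\ge w(0,v_1)+w(u_1,v_1)>1 ,
\]
contrary to Lemma~\ref{pair}. So $u_1=0$, as required.
\end{proof}

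\subsection{Completion of the proof.}

\begin{proof}[Proof of Theorem~\ref{line}]
Suppose that $\mu\times\nu$ has a spectrum $\Lambda$. Then $\nu$ is spectral by Theorem~\ref{main}. Define a graph $G$ on $\R$ by joining $x$ and $y$ with an edge \emph{of type $k$} if
\[
x-y\in Z_k\qquad\text{and}\qquad a_j(x-y)\in\Z\ \text{ for all }j\prec k .
\]
Condition (1) of Proposition~\ref{clique} is clear, and condition (2) is Lemma~\ref{edges}. To conclude that $\mu$ is spectral, we must show that $G$ is perfect.

We claim that on each finite set $F$ with at least two points, either $G$ or its complement is disconnected. This is obvious if $F$ contains no edge. Otherwise let $k$ be the $\prec$-least type of an edge in $F$. Call $x,y\in F$ equivalent if $N_ka_k(x-y)\in\Z$ and $a_j(x-y)\in\Z$ for all $j\prec k$. Every edge in $F$ has type $k$ or a later type, so it joins equivalent points. If there are several equivalence classes, then $G$ is disconnected on $F$.

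If there is only one class, then any two points of $F$ with different values of $a_kx$ modulo $1$ are adjacent. At least two values occur, because $F$ contains an edge of type $k$. So the complement is disconnected, and the claim follows.

Equality of the chromatic number and the clique number is preserved by disjoint unions and by complete joins. Induction on $|F|$ now shows that $G$ is perfect.

The converse statement for products holds for all measures. Finally, if $\mu*\nu$ is spectral, then $\mu\times\nu$ is spectral by Proposition~\ref{direct}, and so both factors are spectral.
\end{proof}

\section{Examples}\label{sec-examples}

We first give some applications of Theorem~\ref{main}, including applications to sets.

\begin{example}\label{ex-affine}
Let $M$ be a real expanding matrix and let $D$ be a basic set, or a direct sum of basic sets. Theorem~\ref{main} applies to the self-affine measure $\mu$ with $D_k=M^{-k}D$. If $\mu$ is spectral, Corollary~\ref{hereditary} and Proposition~\ref{direct} show that each sum $D+MD+\cdots+M^kD$ is direct and carries a spectral uniform measure.

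If $M$ has integer entries and $D$ is a complete set of residues of $\Z^n$ modulo $M\Z^n$, then $\mu$ is normalized Lebesgue measure on a self-affine tile. For instance,
\[
M=\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad D=\{(0,0),(1,0)\}
\]
give the twin dragon $\Omega$. It tiles the plane by $\Z^2$, so it is spectral. Hence $\Omega\times B$ is a spectral set if and only if $B$ is. The group hypothesis of \cite{KLLL} fails here, since $\zero\mu$ contains a line that misses the origin while $\ft\mu$ has no zeros near the origin.
\end{example}

\begin{example}\label{ex-cubes}
Lebesgue measure on $[0,1]^n$ is an infinite convolution of two-point measures. Let $\Omega=A+[0,1]^n$ be a union of non-overlapping cubes, where $A\subset\R^n$ has at most four points or is a direct sum of basic sets. If $\Omega\times B$ is spectral, then $B$ is spectral.

When $n=1$ and $A\oplus A'=\{0,1,\dots,N-1\}$ for some set $A'$ of nonnegative integers, Long's theorem \cite{Long} writes $A$ as a direct sum of progressions whose steps form a divisibility chain. This is an instance of Theorem~\ref{line}(b), and it recovers the result of \cite{KLLL} on complementary pairs.
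\end{example}

The next example shows why Theorem~\ref{main} does not follow by iterating its case of a single digit.

\begin{example}\label{ex-limit}
The measure $\mu_{1/4}$ has the spectrum \cite{JP}
\[
\Lambda=\Big\{\sum_{k=0}^{l}4^k\epsilon_k:\epsilon_k\in\{0,1\},\ l\ge0\Big\}.
\]
Take $\nu$ to be a point mass. Let $\Lambda_K$ consist of the points of $\Lambda$ whose first $K$ digits equal $1$. Then
\[
\Lambda_K=\tfrac13(4^K-1)+4^K\Lambda
\]
is a spectrum of the tail $\delta_{D_{K+1}}*\delta_{D_{K+2}}*\cdots$. It is obtained from $\Lambda_{K-1}$ by cutting with a window for $\delta_{D_K}$. Yet $\bigcap_K\Lambda_K$ is empty. Every finite stage is complete and the limit is not. The probabilities in \eqref{born} are what prevent this loss.
\end{example}

Finally, Lemma~\ref{four} does not extend to five points. The obstruction is the pentagon inequality of \cite{KCBS}.

\begin{example}\label{ex-five}
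Let $\mu$ be the uniform measure on the standard basis of $\R^5$. Let $x^{(0)},\dots,x^{(4)}$ be the successive cyclic shifts of
\[
x^{(0)}=\Big(0,\frac13,\frac1{12},\frac1{12},\frac13\Big).
\]
The difference of two cyclically consecutive points has coordinates $0,\pm\frac14,\pm\frac13$ in some order. Since $1+2\cos\frac\pi2+2\cos\frac{2\pi}3=0$, this difference is a zero of $\ft\mu$. So a window contains at most two of the five points. On the other hand,
\[
\sum_{r=0}^4|\ft\mu(x^{(r)})|^2=\frac15\,\big|1+2e^{2\pi i/3}+2e^{\pi i/6}\big|^2=\frac{7+2\sqrt3}{5}>2 .
\]
Thus no random window satisfies \eqref{born}. This limits the method, but it is not a counterexample to cancellation.
\end{example}

\end{document}
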